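\documentclass[12pt]{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ra}{\rightarrow}
\newcommand{\col}{\colon}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemdef}[equation]{Lemma/Definition}
\newtheorem{convention}[equation]{Convention}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{remarks}[equation]{Remarks}

\begin{document}

\title[Garside groupoid structures on mapping class groups]{Which mapping class groups have a Garside groupoid structure?}
\author{Claude}
\date{Autonomous unpublished manuscript}


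\begin{abstract}
We decide, with one exception, which mapping class groups of oriented surfaces with boundary have a Garside groupoid structure on a subgroup of finite index. This happens in genus zero, and in genus one if there are at most three boundary components and punctures in total. It happens in no other case, except possibly for the surface of genus two with one boundary component and no punctures. In the negative cases it doesn't help to multiply by another group. The proof rests on a splitting theorem for centralisers in Garside groupoids. As a further consequence, we find a right-angled Artin group which is not a direct factor of any Garside group.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Garside's solution \cite{gar69} of the conjugacy problem in the braid groups rests on a lattice ordering. His method was extended to the Artin groups of spherical type \cite{brisai72}, \cite{del72} and grew into the theory of Garside groups \cite{dehpar99}. Krammer \cite{kra08} passed from groups to groupoids, and obtained new Garside structures on the pure braid groups from decompositions of a punctured disk. His real interest was in other surfaces, and he asked whether mapping class groups are Garside; see also \cite{par05}.

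We use the definition from his introduction. A group $G$ is {\em weak Garside\/} if it acts freely on a lattice $L$ in such a way that the following hold.
\begin{itemize}
\item There are finitely many orbits.
\item Some automorphism $\Delta$ of $L$ commutes with $G$ and satisfies $x\leq x\Delta$ for all $x\in L$.
\item For all $x,y\in L$ there is an integer $k$ with $y\leq x\Delta^k$.
\item All intervals in $L$ are finite.
\end{itemize}
These are the automorphism groups of objects in Garside groupoids; the name is due to Bessis \cite{bes06}. They include all Garside groups and their subgroups of finite index.

Let $S$ be a connected oriented surface of genus $g$ with $b$ boundary components and $n$ punctures, and let $\Mod(S)$ be its mapping class group. Our main result, theorem~\ref{main}, says the following.
\begin{itemize}
\item If $g\geq1$ and $\chi(S)\leq-4$ then no finite index subgroup of $\Mod(S)$ is weak Garside. The same holds for $\Mod(S)\times K$, whatever the group~$K$.
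\item In all other cases, except possibly $(g,b+n)=(2,1)$, some finite index subgroup of $\Mod(S)$ (if $b\geq1$) or of $\Mod(S)\times\zz$ (if $b=0$) is weak Garside.
\end{itemize}
The second part is a collection of known isomorphisms with Artin groups; the work is in the first. So Garside theory stops where these isomorphisms stop, and it fails already for the torus with one boundary component and three punctures. We have not been able to decide the case $(g,b+n)=(2,1)$.

The main tool is a splitting theorem (theorem~\ref{split}). If the centre of a weak Garside group has rank $r$ then the geometry of the group falls apart into $r$ factors, each with a central direction of its own. For Garside monoids such a decomposition is due to Picantin \cite{pic01}; see also \cite{gebtaw16}. We need it for groupoids, because we apply it to centralisers. The centraliser of a twist along a nonseparating curve has only one unbounded factor. This forces two disjoint four-holed spheres, if cut out by such curves, to use the same central direction, and we show that they can't.

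Centralisers of twists were used by Kapovich and Leeb \cite{kaplee96} and Bridson \cite{bri10} to rule out semisimple proper actions on CAT(0) spaces. Their arguments need a subsurface of genus two, whereas ours is the same in every positive genus. Weak Garside groups are Helly \cite{huaosa21}. It is asked in \cite[Problem~9.1]{ccgho} when mapping class groups are Helly, and Haettel, Hoda and Petyt \cite{hhp} suspect that they aren't. Our obstruction is of a different kind, because it also applies to some Helly groups (proposition~\ref{raag}). In the other direction, Haettel and Huang \cite{haehua} found many groups, among them surface groups and some Artin groups of infinite type, which become Garside after multiplication by~$\zz$.

In section~\ref{sec:garside} we collect what we need about Garside groupoids. In section~\ref{sec:split} we prove the splitting theorem. In section~\ref{sec:main} we turn it into an obstruction and apply this to surfaces. The last section is about right-angled Artin groups and the undecided case.

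\section{Garside groupoids}\label{sec:garside}

\subsection{Introduction}

Nothing in this section is new in substance, but we include the short proofs. The asymmetric distance goes back to Bestvina \cite{bes99}, and translation numbers in Garside groups were studied in \cite{leelee07}. Lemma~\ref{cent} is the usual argument with summit sets, see \cite{fragon03}, \cite{bes06}.

\subsection{Garside lattices}

\begin{definition}
A {\em Garside lattice\/} for a group $G$ is a non-empty lattice $L$ with a left action of $G$ by order automorphisms and an order automorphism $\Delta$, written on the right, satisfying the four conditions of the introduction.
\end{definition}

\begin{remarks}\label{basic}
(a). Let $x\leq y\leq x\Delta^k$ and put $y_j=y\wedge x\Delta^j$. Then
\[ x=y_0\leq y_1\leq\cdots\leq y_k=y,\qquad y_{j+1}\leq y_j\Delta. \]
So the ordering is generated by the {\em simple pairs}, that is, the pairs $(x,y)$ with $x\leq y\leq x\Delta$. The same chain shows that all intervals are finite as soon as the intervals $[x,x\Delta]$ are. Conversely, if simple pairs generate the ordering, then $x\vee y\leq x\Delta^k$ for some $k$. Our definition therefore agrees with the one in \cite{kra08}.

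(b). The simple pairs make $L$ into a connected locally finite graph, so $G$ is finitely generated. It is torsion free, because a finite subgroup fixes the join of any of its orbits.

(c). A Garside lattice for $G$ is also one for every subgroup of finite index. A direct product of two weak Garside groups is weak Garside.
\end{remarks}

\begin{convention}
From now on our weak Garside groups are nontrivial. Then $x\neq x\Delta$ for all $x$, since otherwise $x$ would be the greatest element of $L$ and be fixed by $G$. Hence $x\leq x\Delta^k$ if and only if $k\geq0$.
\end{convention}

\subsection{Translation numbers}

For $x,y\in L$ put
\[ \delta(x,y)=\min\{k\in\zz : y\leq x\Delta^k\}. \]
The minimum exists, because $y\leq x\Delta^k$ and $x\leq y\Delta^\ell$ imply $k+\ell\geq0$. The function $\delta$ is $G$-invariant, vanishes on the diagonal and satisfies the triangle inequality. It may be negative.

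\begin{definition}
The {\em translation number\/} of $g\in G$ is
\[ \sigma(g)=\lim_{m\ra\infty}\frac{\delta(x,g^mx)}{m}. \]
\end{definition}

The limit exists by subadditivity, is at least $-\delta(gx,x)$, and doesn't depend on $x$. We have
\begin{equation}\label{sublin}
\sigma(g^m)=m\,\sigma(g)\quad(m\geq0),\qquad \sigma(gh)\leq\sigma(g)+\sigma(h)\quad\text{if }gh=hg.
\end{equation}

Let $B\subset G$ be a finitely generated abelian subgroup. By (\ref{sublin}), $\sigma$ extends to a sublinear function on $B\otimes\rr$. It is therefore the support function of the non-empty compact convex set
\[ K(B)=\{\phi\in\Hom(B,\rr):\phi\leq\sigma\text{ on }B\}. \]

\subsection{Centralisers}

We write $C(Y)$ for the centraliser in $G$ of a subset $Y$, and $Z(H)$ for the centre of a group $H$.

\begin{lemma}\label{cent}
Let $Y\subset G$ be finite and let $H$ have finite index in $C(Y)$. Then some $\Delta$-invariant sublattice of $L$ is a Garside lattice for $H$. In particular, $H$ is weak Garside and its translation numbers are those of $G$.
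\end{lemma}

\begin{proof}
Choose $N$ so large that
\[ L_Y=\{x\in L: x\Delta^{-N}\leq yx\leq x\Delta^N\text{ for all }y\in Y\} \]
is non-empty. As $\Delta$ and the elements of $Y$ are lattice automorphisms, $L_Y$ is closed under joins and meets. It is invariant under $\Delta^{\pm1}$ and $C(Y)$.

It remains to count orbits. Fix $x\in L$. If $gx\in L_Y$ then each $g^{-1}yg$ with $y\in Y$ takes $x$ into the finite interval $[x\Delta^{-N},x\Delta^N]$. The action is free, so there are finitely many possibilities for the family $(g^{-1}yg)_{y\in Y}$. This family determines the coset $C(Y)g$. Thus each $G$-orbit contains only finitely many $C(Y)$-orbits of $L_Y$.
\end{proof}

\section{A splitting theorem}\label{sec:split}

\subsection{Introduction}

Throughout this section $H$ is a group with a Garside lattice $L$. We first shrink $L$ until the automorphisms commuting with $H$ form a lattice-ordered group. The atoms of this group then cut $L$ into factors.

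\subsection{Minimal lattices}

Consider the non-empty subsets of $L$ which are invariant under $H$ and $\Delta^{\pm1}$ and which are lattices for the induced ordering. Each of them is a Garside lattice for $H$ with the same translation numbers. We replace $L$ by one of them with the least number of orbits.

\begin{lemma}\label{minimal}
Every order preserving map $u\col L\ra L$ which commutes with $H$ and $\Delta$ is an order automorphism.
\end{lemma}

\begin{proof}
The sets $u^m(L)$ form a decreasing sequence of unions of orbits, so they are equal to some $L'$ for all large $m$. Fix such an $m$. The map $u$ permutes the finitely many orbits in $L'$. These are free, so $u$ restricts to a bijection $v$ of $L'$.

For $k\geq0$, let $P_k$ be the set of pairs $(x,y)$ in $L'$ with $x\leq y\leq x\Delta^k$. Then $v$ maps $P_k$ injectively and equivariantly into itself. As $P_k$ has finitely many orbits, $v$ maps it onto itself. This holds for all $k$, so $v^{-1}$ preserves the ordering.

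Now $\pi=v^{-m}u^m$ is an order preserving retraction of $L$ onto $L'$. It follows that $L'$ is a lattice, with join $\pi(x\vee y)$ and meet $\pi(x\wedge y)$. By minimality $L'=L$.
\end{proof}

\subsection{The centre}

Let $T$ be the group of order automorphisms of $L$ which commute with $H$ and $\Delta$. We write its elements on the right. It contains $\Delta$ and $Z(H)$. We order it by putting $u\leq v$ if $xu\leq xv$ for all $x$.

By lemma~\ref{minimal}, the maps $x\mapsto xu\vee xv$ and $x\mapsto xu\wedge xv$ are in $T$ whenever $u$ and $v$ are. So $T$ is a lattice-ordered group, whose joins and meets are computed pointwise.

\begin{lemma}\label{centre}
{\rm(a)}. The centre $Z(H)$ has finite index in $T$.

{\rm(b)}. If $u\in T$ and $x\leq xu$ for one $x\in L$, then $u\geq1$.

{\rm(c)}. As an ordered group, $T$ is isomorphic to $\zz^r$ with the coordinatewise ordering, for some $r\geq1$. All coordinates $p_1,\ldots,p_r$ of $\Delta$ are positive.
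\end{lemma}

\begin{proof}
(a). The group $T$ permutes the finitely many $H$-orbits of simple pairs. Suppose that $u$ preserves each of them. For $x\in L$ let $h_x\in H$ be the element with $xu=h_xx$. Then $h_x=h_y$ for every simple pair $(x,y)$. By remark~\ref{basic}(b), $h_x$ doesn't depend on $x$. It is central because $u$ commutes with $H$.

(b). Suppose first that $xw=x$ with $w\in T$. By (a) some power $w^m$, $m\geq1$, lies in $H$, so $w^m=1$. Then $w'=1\vee w\vee\cdots\vee w^{m-1}$ satisfies $w'w=w'$, whence $w=1$. Now apply this to $w=u\wedge1$.

(c). We have just seen that $T$ acts freely on $L$. So its intervals are finite. By a theorem of Birkhoff \cite{bir42}, a lattice-ordered group whose positive elements satisfy the descending chain condition is free abelian on its atoms, with the coordinatewise ordering. By (b), every element of $T$ lies below a power of $\Delta$. So every atom occurs in $\Delta$ with a positive exponent, and there are finitely many atoms.
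\end{proof}

We identify $T$ with $\zz^r$ and write it additively where this is convenient.

\subsection{The factors}

\begin{lemdef}
For $x,y\in L$ there is a least $u\in T$ with $y\leq xu$. We call it $D(x,y)$ and write its coordinates as $p_i\,\delta_i(x,y)$. We put
\[ \rho_i(x,y)=\delta_i(x,y)+\delta_i(y,x),\qquad \rho=\rho_1+\cdots+\rho_r. \]
\end{lemdef}

\begin{proof}
The set of such $u$ is non-empty and closed under meets. It is bounded below, because $y\leq xu$ and $x\leq yv$ imply $u+v\geq0$ by lemma~\ref{centre}(b).
\end{proof}

The following properties are immediate. The function $D$ is $H$-invariant, vanishes on the diagonal and satisfies the triangle inequality. For $u\in T$ we have
\begin{equation}\label{shift}
D(x,yu)=D(x,y)+u,\qquad D(xu,y)=D(x,y)-u.
\end{equation}
Moreover
\begin{equation}\label{max}
\delta(x,y)=\big\lceil\max\nolimits_i\delta_i(x,y)\big\rceil.
\end{equation}
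Each $\rho_i$ is a pseudo-metric, and $\rho(x,y)=0$ if and only if $y\in xT$. So $\rho$ is a metric on $X=L/T$. Let $X_i$ be the metric space obtained from $(L,\rho_i)$ by identifying points at distance zero.

The balls in $X$ are finite. Indeed, if $\rho(x,y)\leq k$ with $k\in\zz$, then we can move $y$ by $T$ so that $D(y,x)=0$, and then $x\leq y\leq x\Delta^k$.

\begin{lemma}\label{product}
The natural map $X\ra X_1\times\cdots\times X_r$ is a surjective isometry for the sum metric.
\end{lemma}

\begin{proof}
Only surjectivity needs proof. Let $x_1,\ldots,x_r\in L$. Let $u_i\in T$ have $i$-th coordinate $0$ and all other coordinates $N\geq0$. If $i\neq j$ then all coordinates of $u_i+u_j$ are at least $N$. So for large $N$ we have $x_ju_j^{-1}\leq x_iu_i$ for all $i,j$. Put $w=\bigvee_jx_ju_j^{-1}$. Then $x_iu_i^{-1}\leq w\leq x_iu_i$, and hence $\rho_i(x_i,w)=0$ for all $i$.
\end{proof}

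\begin{lemma}\label{path}
Let $x,y\in L$ and $k=\lceil\max_i\rho_i(x,y)\rceil$. There is a sequence $w_0,\ldots,w_k$ in $L$ with $w_0=y$ and $w_k\in xT$ such that, for all $i$ and $j$,
\[ \rho_i(w_j,w_{j+1})\leq1,\qquad \delta_i(x,w_j)+\delta_i(w_j,y)=\delta_i(x,y). \]
\end{lemma}

\begin{proof}
Put $u=D(x,y)$ and $w_j=xu\wedge y\Delta^j$. Then $w_0=y$, and $w_k=xu$ by (\ref{shift}) and (\ref{max}). Each $(w_j,w_{j+1})$ is a simple pair, which gives the first claim. From $y\leq w_j\leq xu$ we get $D(x,w_j)+D(w_j,y)\leq u$. The triangle inequality gives the reverse.
\end{proof}

\subsection{The splitting}

\begin{definition}
A finitely generated group is {\em indecomposable\/} if it is not quasi-isometric to a product of two unbounded connected graphs.
\end{definition}

The asymptotic cones of such a product are products of two nontrivial geodesic spaces, and have no cut points. So a group is indecomposable if one of its asymptotic cones has a cut point. This covers free groups and, more generally, free products of two infinite groups.

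\begin{theorem}\label{split}
Let $H$ be a weak Garside group with translation numbers $\sigma$. Then $Z(H)$ is free abelian of some finite rank $r\geq1$. There are spaces $X_1,\ldots,X_r$, each quasi-isometric to a connected graph, and functions $\sigma_1,\ldots,\sigma_r\col H\ra\rr$ satisfying {\rm(\ref{sublin})}, with the following properties.
\begin{enumerate}
\item The group $H/Z(H)$ is quasi-isometric to $X_1\times\cdots\times X_r$.
\item We have $\sigma=\max_i\sigma_i$.
\item The restrictions $\psi_i$ of the $\sigma_i$ to $Z(H)$ form a basis of $\Hom(Z(H),\rr)$.
\item If $X_i$ is bounded then $\sigma_i$ is a homomorphism.
\item Suppose that $H/Z(H)$ is free of rank at least two. Then precisely one factor is unbounded, say $X_1$. We have $\sigma_1(h)+\sigma_1(h^{-1})>0$ for all $h\notin Z(H)$, and there is a commutator $f\in H$ such that
\[ \sigma_1(f)>0\quad\text{and}\quad\sigma_1(f^{-1})>0. \]
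\end{enumerate}
\end{theorem}

\begin{proof}
The statement about the centre follows from lemma~\ref{centre}. We keep the above notation, fix $x\in L$, and put
\[ \sigma_i(h)=\lim_{m\ra\infty}\frac{\delta_i(x,h^mx)}{m}. \]
These functions satisfy (\ref{sublin}) for the same reason as $\sigma$ does.

(1). Join two points of $X$ by an edge if their distance is at most $r$. By lemma~\ref{path} we get a connected locally finite graph, quasi-isometric to $X$. The group $H/Z(H)$ acts on it with finitely many orbits. The stabilisers are finite by lemma~\ref{centre}(a). So the orbit map $H/Z(H)\ra X$ is a quasi-isometry. Now apply lemma~\ref{product}. Applying lemma~\ref{path} to points which differ in one coordinate only, we see that each $X_i$ is quasi-isometric to a connected graph.

(2). This follows from (\ref{max}).

(3). By (\ref{shift}), $p_i\psi_i$ is the $i$-th coordinate function on $T$, restricted to the finite index subgroup $Z(H)$.

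(4). By lemma~\ref{product}, $X_i$ embeds isometrically in $X$. Being bounded, it is finite. Choose a representative $z\in L$ of each of its points, and let $\beta(y)$ be the mean of $\delta_i(z,y)$ over these representatives.

If $\rho_i(z,z')=0$ then $\delta_i(z,y)-\delta_i(z',y)$ doesn't depend on $y$. As $H$ permutes $X_i$, it follows that $\beta(hy)-\beta(y)$ doesn't depend on $y$ either. This difference is therefore a homomorphism $H\ra\rr$. It lies between $-\delta_i(hy,y)$ and $\delta_i(y,hy)$, so it is within the diameter of $X_i$ of $\delta_i(y,hy)$. Hence it equals $\sigma_i(h)$.

(5). A free group is indecomposable, so by (1) precisely one factor $X_1$ is unbounded. Thus $\rho-\rho_1$ is bounded. We have
\[ \sigma_1(h)+\sigma_1(h^{-1})=\lim_{m\ra\infty}\frac{\rho_1(x,h^mx)}{m}. \]
This is positive for $h\notin Z(H)$, because cyclic subgroups of a free group are undistorted.

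Fix a basis of $H/Z(H)$, so that $X$ is quasi-isometric to the Cayley tree. Let $u,v\in H$ be such that there is no cancellation in the product of their images. Any sequence in $X$ from $uvx$ to $x$ with steps at most $r$ passes within a distance $c$ of $ux$, where $c$ doesn't depend on $u,v$. Take the sequence of lemma~\ref{path}, and let $w$ be a term with $\rho(w,ux)\leq c$. Then
\[ \delta_1(x,ux)+\delta_1(ux,uvx)\leq\delta_1(x,w)+\delta_1(w,uvx)+c, \]
that is,
\begin{equation}\label{add}
\delta_1(x,uvx)\geq\delta_1(x,ux)+\delta_1(x,vx)-c.
\end{equation}

Let $s,t\in H$ lift two distinct basis elements and put $f=s^kt^ks^{-k}t^{-k}$. Every power of $f$ is a reduced word in $s,t$. Repeated use of (\ref{add}) gives
\[ \sigma_1(f^{\pm1})\geq\rho_1(x,s^kx)+\rho_1(x,t^kx)-4c. \]
The right hand side is positive for large $k$.
\end{proof}

\section{The main result}\label{sec:main}

\subsection{Introduction}

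In the next two subsections $G$ is a group with a fixed Garside lattice. One abelian subgroup $B\subset G$ lies in many centralisers, and each of them has a splitting of its own. We compare these splittings by means of the convex set $K(B)$, which depends only on the lattice of $G$.

\subsection{Branching}

\begin{lemma}\label{faces}
Let $H\subset G$ be as in lemma~{\rm\ref{cent}}, and use the notation of theorem~{\rm\ref{split}}. Let $B\subset H$ be a finitely generated abelian subgroup containing a finite index subgroup $A$ of $Z(H)$. Put
\[ K_i=\{\phi\in\Hom(B,\rr):\phi\leq\sigma_i\text{ on }B\}. \]
Then all elements of $K_i$ agree with $\psi_i$ on $A$. The extreme points of $K(B)$ are precisely the extreme points of the sets $K_i$. If $X_i$ is bounded then $K_i$ consists of the restriction of $\sigma_i$ alone.
\end{lemma}

\begin{proof}
If $\phi\leq\psi$ on a group and both are homomorphisms, then $\phi=\psi$. This proves the first and the last statement.

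The support function of $K_i$ is $\sigma_i$. By theorem~\ref{split}(2), $K(B)$ is the convex hull of the $K_i$. The $\psi_i$ are linearly independent on $A$, so restriction to $A$ maps $K(B)$ onto a simplex with vertices $\psi_i$, and $K_i$ is the preimage of the $i$-th vertex. Thus each $K_i$ is a face of $K(B)$. The middle statement follows.
\end{proof}

\begin{definition}
Let $A\subset B$ be finitely generated abelian subgroups of $G$. A homomorphism $A\ra\rr$ {\em branches in $B$\/} if it is the restriction of two distinct extreme points of $K(B)$.
\end{definition}

\begin{lemma}\label{one}
Suppose that $C(A)/A$ has finite centre and is indecomposable. Then, for every $B$, at most one homomorphism $A\ra\rr$ branches in $B$.
\end{lemma}

\begin{proof}
Put $H=C(A)$. Then $B\subset H$, and $A$ has finite index in $Z(H)$. So $H/Z(H)$ is indecomposable, and at most one $X_i$ is unbounded. By lemma~\ref{faces}, only the corresponding $\psi_i$ can branch.
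\end{proof}

\subsection{Two free factors}

\begin{lemma}\label{two}
Let $A\subset G$ be a finitely generated abelian subgroup. Suppose that $C(A)/A$ has a finite index subgroup $F\times F'$, where $F,F'$ are free of finite rank at least two. Then there is a finitely generated abelian subgroup $B\supset A$ in which two distinct homomorphisms $A\ra\rr$ branch.
\end{lemma}

\begin{proof}
Let $E,E'\subset C(A)$ be the preimages of $F,F'$. Both have centre $A$. The commutator map $E\times E'\ra A$ is a homomorphism in each variable, so $[E,E]$ commutes with $E'$ and $[E',E']$ commutes with $E$.

Choose $f'\in[E',E']$ outside $A$ and put $H=E\times\langle f'\rangle$. The centraliser of a nontrivial element of $F'$ is cyclic, so $H$ has finite index in $C(A\cup\{f'\})$. We have $Z(H)=A\times\langle f'\rangle$ and $H/Z(H)=F$. Apply theorem~\ref{split} to $H$, and let $f\in[H,H]=[E,E]$ be the commutator of part~(5). Note that $f\notin A$, because $\sigma_1(f)+\sigma_1(f^{-1})>0$. Put
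\[ B=A\times\langle f'\rangle\times\langle f\rangle=Z(H)\times\langle f\rangle. \]

By lemma~\ref{faces}, the extreme points of $K(B)$ are the following.
\begin{itemize}
\item The two ends $\phi_+,\phi_-$ of the segment $K_1$. They agree with $\psi_1$ on $Z(H)$, and
\[ \phi_+(f)=\sigma_1(f)>0,\qquad\phi_-(f)=-\sigma_1(f^{-1})<0. \]
\item The restrictions of the homomorphisms $\sigma_2,\ldots,\sigma_r$. They vanish on $f$, because $f$ is a commutator in $H$.
\end{itemize}
In particular, $\psi_1|_A$ branches in $B$.

Now exchange the roles of the two factors. The group $H'=E'\times\langle f\rangle$ has finite index in $C(A\cup\{f\})$ and contains $B$. Its centre is $A\times\langle f\rangle$, its central quotient is $F'$, and $f'$ is not central in it. By theorem~\ref{split}(5) and lemma~\ref{faces}, applied to $H'$, some two distinct extreme points of $K(B)$ agree on $A\times\langle f\rangle$. As they agree on $f$, the above list shows that they are $\sigma_i$ and $\sigma_j$ for some distinct $i,j\geq2$. So $\psi_i|_A=\psi_j|_A$ branches in $B$.

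It remains to show that $\psi_1|_A\neq\psi_i|_A$. Otherwise $\psi_i-\psi_1$ and $\psi_j-\psi_1$ both vanish on $A$. Since $Z(H)/A$ is cyclic they are linearly dependent, contrary to theorem~\ref{split}(3).
\end{proof}

\begin{example}
Let $F$ be free of rank two. The pure braid group on three strands is $F\times\zz$, so $F\times F\times\zz^2$ is weak Garside. But $G=F\times F\times\zz$ is not. Otherwise $\sigma$ would be a homomorphism on $A=Z(G)$, by theorem~\ref{split} with $r=1$. All elements of $K(B)$ would then agree on $A$, contrary to lemma~\ref{two}.
\end{example}

\begin{prop}\label{criterion}
Let $G$ be a group, $A$ a finitely generated abelian subgroup, and $A_1,\ldots,A_s$ subgroups of $A$. Assume the following.
\begin{enumerate}
\item The $A_i$ generate a finite index subgroup of $A$.
\item Each $C(A_i)/A_i$ has finite centre and is indecomposable.
\item The group $C(A)/A$ has a finite index subgroup $F\times F'$, where $F,F'$ are free of finite rank at least two.
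\end{enumerate}
Then $G$ is not weak Garside.
\end{prop}

\begin{proof}
Suppose it is. By lemma~\ref{two}, two distinct homomorphisms $\psi,\psi'\col A\ra\rr$ branch in some $B$. Their restrictions to $A_i$ also branch in $B$, so they are equal by lemma~\ref{one}. This holds for all $i$, so $\psi=\psi'$ by~(1), a contradiction.
\end{proof}

The next lemma takes care of direct factors.

\begin{lemma}\label{factor}
Let $\Gamma,K$ be groups, and suppose that a finite index subgroup of $\Gamma\times K$ is weak Garside. Then so is $M\times\zz^k$, for some finite index subgroup $M\subset\Gamma$ and some $k\geq0$.
\end{lemma}

\begin{proof}
By remark~\ref{basic}, some finite index subgroup of the form $M\times K_0$ is weak Garside, and $K_0$ is finitely generated. By lemma~\ref{cent} the centraliser $M\times Z(K_0)$ of $K_0$ is weak Garside. Its centre contains $Z(K_0)$ and is free abelian of finite rank by theorem~\ref{split}.
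\end{proof}

\subsection{Surfaces}

Let $S$ be a connected oriented surface of genus $g$ with $b$ boundary components and $n$ punctures, so that $\chi(S)=2-2g-b-n$. Elements of $\Mod(S)$ preserve the orientation and fix the boundary pointwise. Those of $\PMod(S)$ also fix each puncture.

Assume $\chi(S)<0$. For a multicurve $\nu$ in $S$, let $T_\nu$ be the free abelian group generated by the Dehn twists along the curves of $\nu$ and along the boundary components. The {\em pieces\/} of $\nu$ are the components of $S\smallsetminus(\nu\cup\partial S)$, taken as punctured surfaces. We use the following known facts; for (M1) and (M2) see \cite[chapters 3 and 4]{farmar12}.
\begin{itemize}
\item[(M1)] A mapping class which commutes with a nonzero power of a Dehn twist preserves its curve. Only finitely many mapping classes of a punctured surface of negative Euler characteristic preserve all curves.
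\item[(M2)] Let $\Mod_\nu\subset\PMod(S)$ be the subgroup preserving each curve of $\nu$ and each of its sides. Then $T_\nu$ is central in $\Mod_\nu$, and $\Mod_\nu/T_\nu$ is the direct product of the groups $\PMod$ of the pieces. This group is trivial for a sphere with three punctures, and free of rank two for a sphere with four.
\item[(M3)] If a punctured surface has negative Euler characteristic and is not a sphere with three punctures, then the asymptotic cones of its mapping class group have cut points (Behrstock \cite{beh06}).
\end{itemize}

\begin{lemma}\label{curves}
If $g\geq1$ and $\chi(S)\leq-4$ then there is a non-empty multicurve $\mu$ in $S$, consisting of nonseparating curves, such that two of its pieces are spheres with four punctures and all others are spheres with three.
\end{lemma}

\begin{proof}
Take a cycle with $-\chi(S)=(2g-2)+(b+n)$ vertices. Attach a leg to $b+n$ of the vertices, and join the others in pairs by $g-1$ chords. This trivalent graph is dual to a pants decomposition of $S$, the legs being the boundary components and punctures. Every edge other than a leg lies on a cycle, so all curves of the decomposition are nonseparating. The original cycle has at least four vertices and therefore two edges without common endpoints. Omit the two corresponding curves.
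\end{proof}

\begin{example}
If $S$ is a torus with one boundary component and three punctures, then $\mu$ consists of two parallel curves on the torus. There are two punctures on one side, and the third puncture and the boundary on the other.
\end{example}

We can now answer Krammer's question.

\begin{theorem}\label{main}
Let $S$ be a connected oriented surface of genus $g$ with $b$ boundary components and $n$ punctures.
\begin{enumerate}
\item Suppose that $g=1$ and $b+n\geq4$, or $g=2$ and $b+n\geq2$, or $g\geq3$. Let $K$ be any group. Then no finite index subgroup of $\Mod(S)\times K$ is weak Garside.
\item Suppose that $g=0$, or $g=1$ and $b+n\leq3$, or $g=2$ and $b+n=0$. Then $\Mod(S)$ {\rm(}if $b\geq1${\rm)} or $\Mod(S)\times\zz$ {\rm(}if $b=0${\rm)} has a weak Garside subgroup of finite index.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). The assumption says that $g\geq1$ and $\chi(S)\leq-4$. By lemma~\ref{factor} it is enough to show that $G=M\times\zz^k$ is not weak Garside, where $M$ has finite index in $\Mod(S)$.

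For a multicurve $\nu$ put $A_\nu=(M\cap T_\nu)\times\zz^k$. It contains a nonzero power of the twist along each curve of $\nu$. By (M1) and (M2), $(M\cap\Mod_\nu)\times\zz^k$ is a finite index subgroup of $C(A_\nu)$. Hence $C(A_\nu)/A_\nu$ and the product of the groups $\PMod$ of the pieces of $\nu$ have isomorphic subgroups of finite index.

Let $\mu=\{a_1,\ldots,a_s\}$ be the multicurve of lemma~\ref{curves}. We check the three conditions of proposition~\ref{criterion} for $A=A_\mu$ and $A_i=A_{\{a_i\}}$.

The first is clear. The curve $a_i$ is nonseparating, so it has a single piece, of Euler characteristic at most $-4$. By (M1) every finite index subgroup of the mapping class group of this piece has finite centre. So $C(A_i)/A_i$ has finite centre, and it is indecomposable by (M3). This is the second condition. Finally, the pieces of $\mu$ give a product of two free groups of rank two. Each of its finite index subgroups contains a product of finite index subgroups of the factors, and the third condition follows.

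(2). Suppose first that $b\geq1$. We use the description of $\PMod(S)$ in \cite{sor20}. If $g=0$ then it is the product of $\zz^{b-1}$ and the pure braid group on $b+n-1$ strands. If $g=1$ and $b+n=1,2,3$ then it is the product of $\zz^{b-1}$ and the Artin group of type $A_2$, $A_3$, $D_4$, respectively. Artin groups of spherical type are Garside \cite{brisai72}, \cite{del72}, \cite{dehpar99}, so $\PMod(S)$ is weak Garside by remark~\ref{basic}(c).

Next let $b=0$, $n\geq1$ and $\chi(S)<0$. Replace one puncture by a boundary component to get a surface $S'$. Then $\PMod(S)=\PMod(S')/\langle t\rangle$, where $t$ is the boundary twist. The group $\PMod(S')$ is a pure braid group or one of the above Artin groups, and its length homomorphism to $\zz$ is nonzero on the central element $t$. Let $N$ be the kernel of this homomorphism. Then $N\times\langle t\rangle$ has finite index in $\PMod(S')$, and it is isomorphic to a finite index subgroup of $\PMod(S)\times\zz$.

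Three cases remain. A sphere with at most two punctures has a finite mapping class group. The torus has the same mapping class group as the once punctured torus. For the closed surface of genus two, a torsion free subgroup of finite index embeds with finite index in the mapping class group of the sphere with six punctures, by the Birman--Hilden theorem \cite[chapter~9]{farmar12}.
\end{proof}

\section{Artin groups and the remaining surface}

\subsection{A right-angled Artin group}

Let $\Lambda$ be the following graph on eight vertices. Start with a cycle of length four. Add two vertices $a_1,a_2$, joined to each other and to all vertices of the cycle. Finally add, for $i=1,2$, a vertex $u_i$ joined to $a_i$ only. Let $\Gamma$ be the right-angled Artin group of $\Lambda$, in which adjacent vertices commute.

The group $\Gamma$ acts freely and cocompactly on a CAT(0) cube complex, so it is Helly \cite{ccgho}.

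\begin{prop}\label{raag}
For no group $K$ does $\Gamma\times K$ have a weak Garside subgroup of finite index.
\end{prop}

\begin{proof}
By lemma~\ref{factor} we need only consider $G=M\times\zz^k$ with $M$ of finite index in $\Gamma$. Put
\[ A_i=(M\cap\langle a_i\rangle)\times\zz^k,\qquad A=(M\cap\langle a_1,a_2\rangle)\times\zz^k. \]
The centraliser in $\Gamma$ of a nonzero power of a vertex is generated by that vertex and its neighbours \cite{ser89}. So $C(A_i)/A_i$ has finite index in the group generated by the neighbours of $a_i$. This group is a free product of two infinite groups, one of them $\langle u_i\rangle$. Its finite index subgroups are indecomposable and have trivial centre. Likewise, $C(A)/A$ has finite index in the group generated by the cycle, which is a product of two free groups of rank two. So proposition~\ref{criterion} applies.
\end{proof}

\subsection{Genus two with one end}

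Theorem~\ref{main} says nothing if $g=2$ and $b+n=1$. These surfaces have Euler characteristic $-3$, so there is no room in them for two disjoint four-holed spheres.

If the surface with one boundary component does have a Garside lattice, on $\Mod(S)$ or on a finite index subgroup $G$, then it is unlike those of \cite{kra08}. Krammer's groupoids have a functor to $\zz$ which is positive on $\Delta$, and here there can be none. Indeed, some positive power of $\Delta$ acts as a central element of $G$, by the argument of lemma~\ref{centre}(a). This element is a power of the boundary twist. Now $\Mod(S)$ contains the fundamental group of the unit tangent bundle of the closed surface of genus two, with the boundary twist as its fibre \cite[chapter~4]{farmar12}. The Euler number of this bundle is nonzero, so every homomorphism $G\ra\zz$ kills the powers of the boundary twist.

\end{document}
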